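\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newtheorem{prob}[thm]{Problem}
\numberwithin{equation}{section}

\newcommand{\lcm}{\operatorname{lcm}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\oG}{\overline G}

\begin{document}

\title{Equal pairwise least common multiples and cap sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g_3(N)$ be the largest size of a subset of $[N]$ with no three distinct elements whose pairwise least common multiples are equal. Erd\H{o}s asked whether $g_3(N)=o(N)$. We prove that
$$
g_3(N)\ll N\exp\bigl(-(\log\log N)^{c}\bigr)
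$$
for an absolute constant $c>0$. We also observe that a theorem of Stef gives $g_3(N)\ge N/(\log N)^{0.00415\ldots+o(1)}$. Hence $\log(N/g_3(N))$ lies between two fixed positive powers of $\log\log N$. The upper bound comes from a version of the cap set theorem for logarithmic random sets, in which the three sets must have the same sum.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem and background}
Three distinct positive integers $a,b,c$ form an \emph{LCM triple} if
\[
\lcm(a,b)=\lcm(a,c)=\lcm(b,c).
\]
Write $g_3(N)$ for the largest size of a subset of $[N]:=\{1,\dots,N\}$ without an LCM triple. The following question goes back to Erd\H{o}s~\cite{Er64,Er70} and is Problem~\#536 in Bloom's list~\cite{EP536}.

\begin{prob}\label{prob:536}
Estimate $g_3(N)$. In particular, is $g_3(N)=o(N)$?
\end{prob}

With four integers in place of three the answer to the second question is negative~\cite{Er70}. For triples, Abbott and Gardner~\cite{AG67} proved $g_3(N)\ge(1-o(1))N\log\log N/\log N$. In the discussion at~\cite{EP536}, Weisenberg sketched the upper bound $(221/225+o(1))N$ and a lower bound $N(\log\log N)^{A}/\log N$ for every fixed $A$. We also recall an unrefereed 2026 manuscript of S.~Wang proposing a proof of the qualitative bound $o(N)$ from the cap set theorem. We have not been able to consult it, and we claim no priority for that statement or for the relevance of cap sets.

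More is known for harmonic weights. Tang and Zhang~\cite{TZ25} bounded the largest reciprocal sum of a subset of $[N]$ without LCM triples above and below by powers of $\log N$. Following Chojecki, Luo, Yang and Zhu~\cite{LYZ26} proved that the exponent exists. These results do not bound $g_3(N)$, because the whole interval $(N/2,N]$ has bounded reciprocal sum.

\subsection{A quasi-polynomial upper bound}
Our main result saves more than any power of $\log\log N$.

\begin{thm}\label{thm:upper}
There is an absolute constant $c>0$ such that
\[
g_3(N)\ll N\exp\bigl(-(\log\log N)^c\bigr).
\]
\end{thm}

Thus a small density $\alpha$ forces an LCM triple once $\log N\ge\exp((\log(1/\alpha))^{C})$, for an absolute constant $C$. The constant $c$ is effective but small, and we do not optimize it. Apart from its value, the form of the bound cannot be improved.

\begin{prop}\label{prop:lower}
As $N\to\infty$,
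\[
g_3(N)\ge \frac{N}{(\log N)^{\beta+o(1)}},\qquad
\beta:=1-\frac{1+\log\log3}{\log 3}=0.00415\ldots.
\]
\end{prop}

This is a short deduction from Stef's estimate~\cite{St92} for the number of integers without two close divisors.

\subsection{Connections with the cap set problem}
Let $T$ be a large integer and put $T_0:=\lceil\sqrt T\rceil$. A \emph{configuration} is a finite multiset of integers from $(e^{T_0},e^T]$, called its \emph{points}. We write $a+b$ for the multiset union and $\sigma(a)$ for the sum of the points of $a$. A random configuration has \emph{rate $\theta$} if the multiplicities of the integers $i$ are independent Poisson variables with means $\theta/i$. At rate $1$ this is a standard model for the logarithms of the prime factors of an integer; see Ford, Green and Koukoulopoulos~\cite{FGK23}.

A \emph{balanced triple} consists of three configurations
\[
m+y+z,\quad m+x+z,\quad m+x+y,\qquad\text{where }\sigma(x)=\sigma(y)=\sigma(z)>0.
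\]

\begin{thm}\label{thm:model}
There is an absolute constant $c_0>0$ such that the following holds for large $T$. If a random configuration of rate $1$ belongs to a family $\mathcal B$ with probability at least $\exp(-T^{c_0})$, then $\mathcal B$ contains a balanced triple.
\end{thm}

Without the condition on the sums, this would follow from the cap set theorem~\cite{CLP17,EG17}. The difficulty is that the condition has probability only about $e^{-2T}$.

We count balanced triples after applying a little noise to $\one_{\mathcal B}$. The noise redistributes a few points while preserving their sum. In a suitable window of scales, the noisy count is almost independent of the amount of noise, and cap set supersaturation bounds it from below. We then extrapolate to zero noise, which is possible because functions of high degree contribute very little to the count. Both steps use the inequality $\log3>1$, which also underlies the theorem of Maier and Tenenbaum~\cite{MT84} on close divisors.

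We do not determine the order of magnitude of $g_3(N)$. The following question remains.

\begin{prob}
Is $g_3(N)\ll N/(\log N)^{c}$ for some $c>0$?
\end{prob}

Section~\ref{sec:prelim} collects three auxiliary lemmas. Section~\ref{sec:integers} deduces Theorem~\ref{thm:upper} from Theorem~\ref{thm:model} and proves Proposition~\ref{prop:lower}. Section~\ref{sec:linear} contains estimates for linear equations, Section~\ref{sec:high} treats functions of high degree, and Section~\ref{sec:window} selects the window. Theorem~\ref{thm:model} is proved in Section~\ref{sec:proof}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation and asymptotic conventions}
All logarithms are natural. Implied constants are absolute unless a subscript says otherwise. The letter $\kappa$ denotes a positive absolute constant that may change from line to line. None of these constants depends on $c_0$. We take $c_0$ sufficiently small and then $T$ sufficiently large. Put
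\begin{gather*}
K:=T^{c_0},\qquad \delta:=e^{-K},\qquad D:=\lceil K^2\rceil,\qquad J:=D^7,\\
\gamma:=T^{-1/10},\qquad \tau:=T^{-3/5}.
\end{gather*}
A quantity is \emph{negligible} if it is $O(e^{-\kappa D})$. It remains negligible after multiplication by a fixed power of $T/\delta$.

For $T_0<j\le T$, \emph{cell $j$} is the set of integers in $(e^{j-1},e^j]$. Its reciprocal sum is $1+O(e^{-T_0})$. We write $a_j$ for the part of a configuration $a$ in cell $j$, $\#a_j$ for the number of its points, and $a_{-j}$ for the rest of $a$. Conditional on the numbers $\#a_j$, the points of a Poisson configuration are independent, each with law proportional to $1/i$ on its cell. Such a point in cell $j$ takes any given value with probability at most $3e^{-j}$. Translating it by an integer $h$ changes its law by $O(|h|e^{-j})$ in total variation.

\subsection{Auxiliary estimates}
Fox and Lov\'asz~\cite{FL17} proved that there is an absolute constant $C\ge1$ with the following property. If $A\subseteq\mathbb F_3^n$ has density $\alpha$, then a uniformly random solution of $u+v+w=0$ lies in $A^3$ with probability $\gg\alpha^C$. We use this in the following form.

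\begin{lem}\label{lem:cap}
Let $m,x,y,z$ be independent configurations of rate $\theta/3$ on some set of cells. If a family $\mathcal U$ has probability $\alpha$ at rate $\theta$, then
\[
\PP(m+y+z,\ m+x+z,\ m+x+y\in\mathcal U)\gg\alpha^C.
\]
\end{lem}

\begin{proof}
Take a configuration $Z$ of rate $3\theta/2$. Give each point an independent uniform solution of $u+v+w=0$ in $\mathbb F_3$. Form three configurations from the points with $u\ne0$, with $v\neq0$, and with $w\ne0$. A point belongs to all three with probability $2/9$, to any specified two only with probability $2/9$, and otherwise to none. So these configurations have the required joint law. Apply the Fox--Lov\'asz bound conditionally on $Z$, and then Jensen's inequality.
\end{proof}

The next lemma is interpolation at square nodes, a device also used in~\cite{Sp08}.

\begin{lem}\label{lem:extrap}
There are $\alpha_1,\dots,\alpha_D\in[-2,2]$ such that $q(0)=\sum_i\alpha_iq(i^2/D^2)$ for every polynomial $q$ of degree less than $D$.
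\end{lem}

\begin{proof}
Lagrange's formula gives
\[
\alpha_i=\prod_{k\le D,\ k\ne i}\frac{k^2}{k^2-i^2}=\frac{2(-1)^{i-1}D!^2}{(D-i)!\,(D+i)!}.\qedhere
\]
\end{proof}

Let $U$ and $X$ be independent configurations of rates $0.99$ and $0.01/(1-\tau)$. Let $F$ contain each point of $X$ independently with probability $\tau$. Then $U+X-F$ has rate $1$.

\begin{lem}\label{lem:noise}
Make this construction on any set of cells. Let $0\le f\le1$ and $G(U,X):=\E_Ff(U+X-F)$. Let $W_1,W_2,\dots$ be disjoint sets of cells, and let $\E_r$ average over the parts of $U$ and $X$ in $W_r$. Then
\[
\sum_r\|G-\E_rG\|_2^2\le \frac{200K}{\tau}\bigl(\|G\|_2^2+\delta^2\bigr).
\]
\end{lem}

\begin{proof}
Put $e^\theta_h(a):=\exp(-\theta\sum_ih(i)/i)\prod_{p\in a}(1+h(p))$. At rate $\theta$,
\[
\E\, e_h^\theta e_{h'}^\theta=\exp\Bigl(\theta\sum_ih(i)h'(i)/i\Bigr).
\]
The coefficients of $e_h^1$, as a power series in the variables $h(i)$, are products of Charlier polynomials and form an orthogonal basis. We have
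\[
\E_Fe_h^1(U+X-F)=e_h^{0.99}(U)\,e_{(1-\tau)h}^{0.01/(1-\tau)}(X).
\]
Two such functions have inner product $\exp((1-\tau/100)\sum_ih(i)h'(i)/i)$. Hence $\E_F$ sends the basis to orthogonal functions and multiplies squared norms in degree $d$ by $(1-\tau/100)^d$.

The operator $\E_r$ kills the image of a basis element involving $W_r$ and fixes the other images. An element of degree $d$ involves at most $d$ of the sets $W_r$. With $d_0:=200K/\tau$, the degrees up to $d_0$ therefore contribute at most $d_0\|G\|_2^2$. The others contribute at most $\sup_{d>d_0}de^{-\tau d/100}\le d_0\delta^2$.
\end{proof}

\section{From configurations to integers}\label{sec:integers}

As in Tang and Zhang~\cite{TZ25}, we place the primes in buckets and read least common multiples as unions. Our buckets are short enough to record the size of an integer up to a bounded factor.

\begin{proof}[Proof of Theorem~\ref{thm:upper}, assuming Theorem~\ref{thm:model}]
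Let $A\subseteq[N]$ have no LCM triple. Put $T:=\lfloor\frac12\log\log N\rfloor$ and $H:=T^2$. For $e^{T_0}<i\le e^T$, define the bucket
\[
Q_i:=\{p\text{ prime}:\ i<H\log p\le i+1\}.
\]
The prime number theorem with the classical error term gives
\[
\beta_i:=\sum_{p\in Q_i}\frac1p=\frac1i+O\Bigl(\frac1{i^2}\Bigr).
\]
Let $\mathcal P$ be the union of the buckets and put $\rho:=\prod_ie^{-1/i}$.

Discard the elements of $A$ divisible by a product of two primes, possibly equal, from one bucket. Also discard those divisible by more than $H$ primes of $\mathcal P$. This removes at most
\[
N\sum_i\beta_i^2+\frac N{H!}\Bigl(\sum_i\beta_i\Bigr)^H\ll Ne^{-T_0}
\]
elements. Each remaining element has the form $rn$, where $r$ has no prime factor in $\mathcal P$ and $n=\prod_{i\in S}p_i$ with $p_i\in Q_i$ and $|S|\le H$. If $\sigma(S)=k$, then
\[
e^{k/H}\le n\le e^{k/H+1},\qquad k/H\le\sqrt{\log N}.
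\]

Let $\theta_k$ be the largest probability, at rate $1$, of a family of sets of sum $k$ with no balanced triple. The members of a balanced triple have equal sums. Theorem~\ref{thm:model}, applied to the union of the extremal families, gives $\sum_k\theta_k<\delta$.

Fix $r$ and $k$. Choose $p_i\in Q_i$ independently, with $\PP(p_i=p)=1/(p\beta_i)$. The family
\[
\Bigl\{S:\ \sigma(S)=k,\ |S|\le H,\ r\prod_{i\in S}p_i\in A\Bigr\}
\]
has no balanced triple. Indeed, in a balanced triple of sets, $m,x,y,z$ are pairwise disjoint and $x,y,z$ are nonempty, so the corresponding integers form an LCM triple.

A set $S$ has probability $\rho\prod_{i\in S}1/i$, and $\prod_{i\in S}i\beta_i\asymp1$ when $|S|\le H$. Taking expectations gives $\rho\sum1/n\ll\theta_k$, where the sum is over the remaining elements $rn$ with these values of $r$ and $k$. Hence there are $O(e^{k/H}\theta_k/\rho)$ such elements.

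The standard upper bound sieve~\cite[Theorem~2.2]{HR74} shows that the number of possible $r\le Ne^{-k/H}$ is
\[
\ll Ne^{-k/H}\prod_{p\in\mathcal P}(1-1/p)\ll Ne^{-k/H}\rho.
\]
Summing over $k$ gives $|A|\ll N(\delta+e^{-T_0})$. This proves the theorem for any $c<c_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Stef~\cite{St92} proved that at least $N/(\log N)^{\beta+o(1)}$ integers up to $N$ have no divisors $d<d'<2d$; see also the survey~\cite{Te13}. Discard those below $N/\log N$ and split the rest into $O(\log\log N)$ intervals $(Y/2,Y]$. One interval contains a set $A$ of at least $N/(\log N)^{\beta+o(1)}$ of them.

Suppose $a,b,c\in A$ form an LCM triple with common value $L$. The integers $x=L/a$, $y=L/b$, $z=L/c$ are pairwise coprime, so $yz\mid a$. But $y/z=c/b$ lies in $(1/2,2)$ and differs from $1$. This contradicts $a\in A$.
\end{proof}

\section{Linear equations in a window}\label{sec:linear}

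\subsection{Windows and triangles}
A \emph{window} is a set of $3J$ consecutive cells $t-3J<j\le t$ with indices in $(T/2,T]$. Fix one and put $M:=e^t$. Cell $j\le t$ and its points have \emph{depth} $t-j$. The \emph{top} cell has depth $0$. The \emph{middle} cells are those of depth at least $J$ and less than $2J$.

Let $\nu$ be the law of the following configuration on the cells $j\le t$. It has exactly two independent points in the top cell, rate $1$ in the rest of the window, and rate $0.99$ below the window. We write such a configuration as $a=P+U$, where $P$ is the part in the window. When the configuration needs naming we write $P^a$ and $U^a$. Note that $\E\sigma(U)\ll Me^{-3J}$.

A \emph{random triangle} has vertices
\[
a=m+y+z,\qquad b=m+x+z,\qquad c=m+x+y,
\]
where $m,x,y,z$ are independent. In the top cell $m$ is empty and each of $x,y,z$ has one point. Elsewhere each has one third of the rate of $\nu$. Every vertex has law $\nu$.

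Given $a$, one samples the triangle as follows. Label the two top points $y$ and $z$ in random order, label every other point independently and uniformly by $m$, $y$ or $z$, and add a fresh independent $x$. We call this procedure, or either of its symmetric versions, \emph{attaching a triangle} at a vertex.

The \emph{pattern} of one or several triangles records the number of points in each cell and all their labels. Given the pattern, the values of the points are independent. We call $k$ points \emph{pivots} for $k$ linear forms in these values if the corresponding $k\times k$ minor is nonzero. If the pivots have depths $d_1,\dots,d_k$, then the forms take prescribed values with probability at most
\begin{equation}\label{eq:pivot}
3^kM^{-k}e^{d_1+\dots+d_k},
\end{equation}
even after conditioning on all other points. For example, the three top points of a triangle are pivots for $\sigma(a),\sigma(b),\sigma(c)$.

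A collection of points is \emph{$L$-regular} if, for every integer $1\le d\le t$, at least $0.95d-L$ of them have depth in $(0,d)$. Chernoff's bound, summed over $d$, gives
\begin{equation}\label{eq:regular}
\nu(a\text{ is not $L$-regular})\ll e^{-\kappa L}.
\end{equation}
Here we use that the rates are at least $0.99$ and that $T_0=o(t)$. The same bound holds if each middle cell is first deleted independently with probability at most $3^{-6}$.

\subsection{Moment estimates}
The next lemma is a form of the mechanism in~\cite{MT84}.

\begin{lem}\label{lem:extend}
Fix $r$ linear forms and pivots for them. Suppose that a further form has independent uniform coefficients in $\{-1,0,1\}$ on an $L$-regular collection of points, its other coefficients being fixed. Let $d$ be the least depth of a point that extends the old pivots to pivots for all $r+1$ forms. Put $d=t$ if there is no such point. Then $\E e^{1.02d}\ll3^{L+r}$.
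\end{lem}

\begin{proof}
Condition on the new coefficients at the old pivots. For any other point, the enlarged minor is a nonconstant affine function of the new coefficient at that point. So it vanishes with probability at most $1/3$, independently for the different points of the regular collection. Thus $\PP(d\ge s)\le3^{L+r-0.95s}$ for $1\le s\le t$. The lemma follows since $0.95\log3>1.04$.
\end{proof}

When $d=t$ we discard the new equation. The bound~\eqref{eq:pivot} remains valid, because $e^t/M=1$.

\begin{lem}\label{lem:tree}
Start with a random triangle and attach $k-1$ further triangles, one at a time, at specified vertices already present. Let $\mathcal E$ be an event determined by the pattern, on which every vertex of attachment is $L$-regular. Then, for any prescribed sums of the $2k+1$ vertices,
\[
M^{2k+1}\,\PP(\mathcal E\text{ and all vertices have their prescribed sums})\ll_k3^{kL}\,\PP(\mathcal E)^{1/51}.
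\]
\end{lem}

\begin{proof}
Use the top points as pivots for the first triangle. Attaching a triangle at $m'+y'+z'$, with $x'$ fresh, adds two equations. They prescribe $\sigma(y')-\sigma(z')$ and $\sigma(x')-\sigma(y')$. Lemma~\ref{lem:extend} applies to the first. For the second use the top point of $x'$, which occurs in no earlier form.

By~\eqref{eq:pivot}, the left side is $\ll_k\E[\one_{\mathcal E}e^{d_2+\dots+d_k}]$, where the $d_i$ are the depths from Lemma~\ref{lem:extend}. Successive conditioning gives $\E[\one_{\mathcal E}e^{1.02(d_2+\dots+d_k)}]\ll_k3^{kL}$. Now apply H\"older's inequality with exponents $1.02$ and $51$.
\end{proof}

\begin{lem}\label{lem:ac}
Let $\Xi^*$ contain each middle cell independently with probability at most $3^{-6}$, independently of a random triangle. Let $\varphi\in[0,1]$ be a function of $a$, of $\Xi^*$, and of the labels of the points of $a$ in the cells of $\Xi^*$. Then, for all integers $n,h$,
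\[
M^2\,\E\bigl[\varphi\one_{\sigma(a)=n}\one_{\sigma(y)-\sigma(z)=h}\bigr]\ll\bigl(M\,\E[\varphi\one_{\sigma(a)=n}]\bigr)^\kappa.
\]
\end{lem}

\begin{proof}
Put $p:=M\,\E[\varphi\one_{\sigma(a)=n}]$. The top points of $a$ are pivots for the two equations, so the left side is $O(1)$. We may therefore assume $0<p<1$. Let $\mathcal R$ be the event that the points of $a$ outside the cells of $\Xi^*$ are $L$-regular. By~\eqref{eq:pivot} and~\eqref{eq:regular}, its complement contributes $O(e^{-\kappa L})$.

Let $Z$ be $M$ times the conditional probability of $\sigma(y)-\sigma(z)=h$, given the arguments of $\varphi$. Expanding $Z^2$ introduces a second labelling, independent of the first outside $\Xi^*$. Lemma~\ref{lem:extend} gives $M\,\E[Z^2\one_{\mathcal R}\one_{\sigma(a)=n}]\ll3^L$. By Cauchy--Schwarz, $\mathcal R$ contributes $O(3^{L/2}p^{1/2})$. Choose $L$ with $3^L=p^{-1/2}$.
\end{proof}

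\subsection{Changing the prescribed sums}
Call a middle cell \emph{mixed} if it contains exactly one point of each of $m,x,y,z$. For a middle cell $j$ and a function $\psi$ of $P_{-j}$, put
\[
\langle\psi\rangle_{j,n}:=M\,\E_\nu\bigl[\psi(P_{-j})\one_{\#P_j=3}\one_{\sigma(P)=n}\bigr].
\]

\begin{lem}\label{lem:shift}
Let $j$ be a middle cell.
\begin{enumerate}
\item If $0\le\psi\le1$, then changing $n$ by $h$ changes $\langle\psi\rangle_{j,n}$ by $O(|h|e^{2J}/M)$.
\item Let $\Psi\in[0,1]$ be a function of the window part of a random triangle. Suppose that it vanishes unless $j$ is mixed, and does not depend on the values of the points in cell $j$. Then changing one $n_i$ by $h$ changes
\[
M^3\,\E\bigl[\Psi\one_{\sigma(P^a)=n_1,\ \sigma(P^b)=n_2,\ \sigma(P^c)=n_3}\bigr]
\]
by $O(|h|e^{2J}/M)$.
\end{enumerate}
\end{lem}

\begin{proof}
In (2), condition on $j$ being mixed and average over everything except the four values in cell $j$. By~\eqref{eq:pivot} for the top points, the result is a bounded function on $\mathbb Z^4$. Adding $h$ to the point of $m$ and subtracting $h$ from the point of $x$ increases $\sigma(P^a)$ by $h$ and fixes the other two sums. So changing $n_1$ amounts to translating two points. This changes their law by $O(|h|e^{-j})$, and $e^{-j}\le e^{2J}/M$. The other $n_i$ are symmetric. For (1), argue in the same way with one top point and one translated point.
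\end{proof}

\begin{cor}\label{cor:ac}
If $j$ is a middle cell and $0\le\psi\le1$, then
\[
M^3\,\E\bigl[\psi(P^a_{-j})\one_{j\text{ mixed}}\one_{\sigma(P^a)=\sigma(P^b)=\sigma(P^c)=n}\bigr]\ll\langle\psi\rangle_{j,n}^\kappa+e^{-\kappa J}.
\]
\end{cor}

\begin{proof}
Apply Lemma~\ref{lem:shift}(2) conditionally on the part of the triangle below the window. At a cost of $O(e^{-J})$, the equations become $\sigma(a)=\sigma(b)=\sigma(c)=n$. Averaging over the top point of $x$ bounds the new expression by a constant times
\[
M^2\,\E\bigl[\psi\one_{\#a_j=3}\one_{\sigma(a)=n}\one_{\sigma(y)=\sigma(z)}\bigr].
\]
Apply Lemma~\ref{lem:ac} with $\Xi^*=\varnothing$. Finally, Lemma~\ref{lem:shift}(1) gives $M\,\E[\psi\one_{\#a_j=3}\one_{\sigma(a)=n}]=\langle\psi\rangle_{j,n}+O(e^{-J})$.
\end{proof}

\section{Functions of high degree}\label{sec:high}

For $\mathbf n=(n_1,n_2,n_3)\in\mathbb Z^3$ and a random triangle, define
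\[
\Lambda_{\mathbf n}(f,g,h):=M^3\,\E\bigl[f(a)g(b)h(c)\one_{\sigma(a)=n_1,\ \sigma(b)=n_2,\ \sigma(c)=n_3}\bigr].
\]
For each middle cell $j$ we define an operator $R_j$. If $\#a_j=3$, then $R_jf(a)$ is the average of $f$ when these three points are resampled conditionally on their sum. Otherwise $R_jf(a):=f(a)$.

The $R_j$ are commuting orthogonal projections on $L^2(\nu)$. They commute with multiplication by functions of $\sigma(a)$ and of the numbers $\#a_i$. For a set $S$ of middle cells, put
\[
R_S:=\prod_{j\in S}R_j,\qquad f^{=S}:=\prod_{j\in S}(1-R_j)\prod_{j\notin S}R_j\,f,
\]
where $j$ runs over the middle cells. Then $f=\sum_Sf^{=S}$ is an orthogonal decomposition. The function $f^{=S}$ vanishes unless every cell of $S$ has three points.

\begin{prop}\label{prop:high}
Let $f,g,h$ take values in $[-1,1]$, and suppose that $f^{=S}=0$ whenever $|S|<D$. Then $\Lambda_{\mathbf n}(f,g,h)$ is negligible, uniformly in $\mathbf n$.
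\end{prop}

For product distributions, estimates of this kind go back to Mossel~\cite{Mo10}. Our repeated use of Cauchy--Schwarz is in the spirit of Bhangale, Khot and Minzer~\cite{BKM23}. The conditions on the sums prevent us from quoting their results.

\begin{proof}
Let $\varepsilon>0$ be a small absolute constant, chosen at the end. Put $D_1:=\lfloor\varepsilon D\rfloor$ and $L:=\varepsilon D_1$. The constants $\kappa$ in the explicit bounds below do not depend on $\varepsilon$. By~\eqref{eq:pivot} and~\eqref{eq:regular}, we may assume at a cost of $O(e^{-\kappa L})$ that $g$ and $h$ vanish on configurations that are not $L$-regular.

\medskip\noindent\textbf{1. Two applications of Cauchy--Schwarz.}
Define
\begin{align*}
\widetilde g(b)&:=\one_{b\text{ is $L$-regular}}\,M^2\,\E\bigl[f(a)h(c)\one_{\sigma(a)=n_1,\,\sigma(c)=n_3}\mid b\bigr],\\
\widetilde h(c)&:=\one_{c\text{ is $L$-regular}}\,M^2\,\E\bigl[f(a)\widetilde g(b)\one_{\sigma(a)=n_1,\,\sigma(b)=n_2}\mid c\bigr].
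\end{align*}
Each measure $M\one_{\sigma=n_i}\nu$ has mass $O(1)$. Cauchy--Schwarz in $b$, and then in $c$, gives
\[
|\Lambda_{\mathbf n}(f,g,h)|^4\ll\Lambda_{\mathbf n}(f,\widetilde g,h)^2\ll\Lambda_{\mathbf n}(f,\widetilde g,\widetilde h).
\]
To expand the last expression, attach triangles at $b$ and at $c$:
\begin{align*}
b&=m'+x'+z',&a'&=m'+y'+z',&c'&=m'+x'+y',\\
c&=m''+x''+y'',&a''&=m''+y''+z'',&b''&=m''+x''+z''.
\end{align*}
Here $y'$ and $z''$ are fresh. Let $\E^*$ denote $M^7$ times the expectation restricted to the event that $b,c$ are $L$-regular and all seven vertices have their prescribed sums. Then
\begin{equation}\label{eq:seven}
\Lambda_{\mathbf n}(f,\widetilde g,\widetilde h)=\E^*\bigl[f(a)f(a')f(a'')h(c')\widetilde g(b'')\bigr].
\end{equation}

\medskip\noindent\textbf{2. Truncation.}
Lemma~\ref{lem:tree} gives $\E^*1\ll3^{3L}$. After attaching two more triangles at $b''$, it also gives $\E^*\widetilde g(b'')^2\ll3^{5L}$. So we may replace $\widetilde g$ in~\eqref{eq:seven} by $\widehat g:=\widetilde g\one_{|\widetilde g|\le e^{D_1}}$, at a cost of $O(3^{5L}e^{-D_1})$.

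The \emph{type} of a point of the first triangle is its list of labels, such as $(x,m',x'')$ or $(z,z')$. There are $24$ types. Let $\mathcal H$ be the event that each occurs at some depth in $[1,D_1]$. This event is determined by the pattern above the middle cells, and it fails with probability $O(e^{-\kappa D_1})$. By Lemma~\ref{lem:tree} and Cauchy--Schwarz, we may insert $\one_{\mathcal H}$ at a cost of $O(3^{4L}e^{-\kappa D_1})$.

\medskip\noindent\textbf{3. Special cells.}
Call a middle cell \emph{special} if the first triangle has exactly three points in it, and these are either all of type $(m,x',x'')$ or all of type $(x,x',x'')$. Let $\Xi$ be the set of special cells, and let $\Gamma\subseteq\Xi$ consist of those of the first kind. Since $m$ and $x$ have the same rate, under the unrestricted law $\Gamma$ is a uniformly random subset of $\Xi$, given all the other data.

Let $\E_\xi$ resample the three points of each special cell conditionally on their sum. This preserves the measure defining $\E^*$, the pattern, and the vertices $a',a''$. With $\psi:=h(c')\widehat g(b'')$, it therefore suffices to bound
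\[
\E^*\bigl[\one_{\mathcal H}\,|\E_\xi f(a)\psi|\bigr].
\]

The resampling takes place in a product space indexed by $\Xi$. Take orthogonal (Efron--Stein) decompositions there, and write $\psi=\sum_{S\subseteq\Xi}\psi_S$. The function $f(a)$ depends only on the coordinates in $\Gamma$. Splitting at degree $d:=3^{-11}D$ gives
\begin{equation}\label{eq:split}
|\E_\xi f(a)\psi|\le e^{D_1}\varphi_1^{1/2}+\varphi_2^{1/2},
\end{equation}
where
\[
\varphi_1:=R_\Gamma\Bigl[\Bigl(\sum_{|S\cap\Gamma|\le d}f^{=S}\Bigr)^2\Bigr](a),\qquad
\varphi_2:=\sum_{S\subseteq\Gamma,\ |S|>d}\E_\xi\psi_S^2.
\]
We have $\varphi_1\le1$, since it is the squared norm of a projection of $f(a)$ in this product space.

\medskip\noindent\textbf{4. The term $\varphi_1$.}
The seven equations are equivalent to $\sigma(a)=n_1$ and $\sigma(y)-\sigma(z)=n_3-n_2$, together with prescribed values for
\begin{gather*}
\sigma(x)-\sigma(y),\qquad\sigma(x')-\sigma(z'),\qquad\sigma(x'')-\sigma(y''),\\
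\sigma(y')-\sigma(x'),\qquad\sigma(z'')-\sigma(x'').
\end{gather*}
On $\mathcal H$ these five forms have pivots outside $a$. Take points of types $(x,m',m'')$, $(x,x',m'')$, $(x,m',x'')$ and the top points of $y'$ and $z''$. Hence
\[
\E^*[\one_{\mathcal H}\varphi_1]\ll e^{3D_1}M^2\,\E\bigl[\varphi_1\one_{\sigma(a)=n_1}\one_{\sigma(y)-\sigma(z)=n_3-n_2}\bigr].
\]
Given $a$ and its labels in the first triangle, consider the middle cells in which $a$ has three points, all labelled $m$. Each such cell $j$ belongs to $\Gamma$ independently with probability $3^{-6}\PP(x_j=\varnothing)$. We may thus realize $\Gamma$ as the intersection of this set of cells with a set $\Xi^*$ as in Lemma~\ref{lem:ac}. That lemma gives
\[
\E^*[\one_{\mathcal H}\varphi_1]\ll e^{3D_1}\bigl(M\,\E[\varphi_1\one_{\sigma(a)=n_1}]\bigr)^\kappa.
\]

Given only $a$, the law of $\Gamma$ depends on the numbers $\#a_j$ alone. Each middle cell with three points belongs to it independently with probability at least $3^{-10}$. By orthogonality and the hypothesis on $f$,
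\[
M\,\E[\varphi_1\one_{\sigma(a)=n_1}]\le\PP\bigl(\operatorname{Bin}(D,3^{-10})\le d\bigr)\,M\,\E[f(a)^2\one_{\sigma(a)=n_1}]\ll e^{-\kappa D}.
\]
Therefore $\E^*[\one_{\mathcal H}\varphi_1]\ll e^{3D_1-\kappa D}$.

\medskip\noindent\textbf{5. The term $\varphi_2$.}
The function $\varphi_2$ depends only on the pattern and on the values of the points of $c'$ and $b''$. Points of types $(m,z',y'')$, $(x,z',y'')$, $(z,z')$ lie in neither of these vertices, and they are pivots for $\sigma(a),\sigma(b),\sigma(c)$. Averaging over them gives
\[
\E^*[\one_{\mathcal H}\varphi_2]\ll e^{3D_1}M^4\,\E[\one_{\mathcal H}\one_{\mathcal V}\varphi_2],
\]
where $\mathcal V$ is the event that
\[
\sigma(c'),\qquad\sigma(b''),\qquad\sigma(y')-\sigma(x'),\qquad\sigma(z'')-\sigma(x'')
\]
take their prescribed values.

None of $\mathcal H$, $\mathcal V$ and $\psi$ depends on the choice of $\Gamma\subseteq\Xi$. Since $\PP(S\subseteq\Gamma)=2^{-|S|}$ for $S\subseteq\Xi$, the average of $\varphi_2$ over $\Gamma$ is at most $2^{-d}e^{2D_1}$. Points of types $(z,m')$ and $(y,m'')$, together with the top points of $y'$ and $z''$, are pivots for the four forms above. So $M^4\PP(\mathcal H\cap\mathcal V)\ll e^{2D_1}$, and
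\[
\E^*[\one_{\mathcal H}\varphi_2]\ll2^{-d}e^{7D_1}.
\]

Insert the bounds of Steps 4 and 5 into~\eqref{eq:split}, using Cauchy--Schwarz and $\E^*1\ll3^{3L}$. For sufficiently small $\varepsilon$, the result and all the earlier errors are negligible.
\end{proof}

\section{Choosing the window}\label{sec:window}

From now on $\mathcal B$ is a family of probability at least $\delta$ at rate $1$. We find a window on which a smoothed version of $\one_{\mathcal B}$ hardly depends.

Consider a window and a middle cell $j$. Let $V$ be a configuration above the window, $P_{-j}$ one in the window outside cell $j$, and $\ell$ one below the window. Define
\[
q_j(V,P_{-j},\ell,n):=\PP\bigl(V+P_{-j}+\xi+\ell\in\mathcal B\ \big|\ \sigma(P_{-j}+\xi+\ell)=n\bigr),
\]
where $\xi$ consists of three independent points of cell $j$. Put $q_j:=0$ if the condition is impossible.

Now let $U$ and $X$ be configurations below the window. Let $F$ contain each point of $X$ independently with probability $\tau$, and take $\ell=U+X-F$. Define
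\[
G_j:=\E_Fq_j,\qquad\chi_j^2:=\sum_{p\in X}\bigl(\E_F[q_j\one_{p\in F}]\bigr)^2.
\]
These are functions of $(V,P_{-j},U,X,n)$. The quantity $\chi_j\ge0$ will control the overlap of independent copies of $F$.

\begin{prop}\label{prop:window}
There are a window, configurations $V$ and $X$, an integer $n\in[M,3M/2]$, a family $\mathcal U$ of configurations below the window, and a function $\oG:\mathcal U\to[\delta^2,1]$ with the following properties. The family $\mathcal U$ has probability at least $\delta^3$ at rate $0.99$. Every $U\in\mathcal U$ satisfies
\begin{equation}\label{eq:small}
\sigma(U+X)\le Me^{-5J/2}
\end{equation}
and
\begin{equation}\label{eq:stable}
\sum_{j\text{ middle}}\bigl\langle(G_j-\oG(U))^2+\chi_j^2\bigr\rangle_{j,n}\ll\gamma^{1/2}\,\oG(U)^2.
\end{equation}
\end{prop}

\begin{proof}
Make the construction preceding Lemma~\ref{lem:noise} on all the cells. Let $\mathbf a$ be the resulting configuration of rate $1$, and put $Y:=\one_{\mathcal B}(\mathbf a)$. For a random variable $O$, write
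\[
\Phi(O):=\E\bigl[\E[Y\mid O]^2\bigr]\in[\delta^2,1].
\]

Take disjoint windows $W_1,\dots,W_R$ in increasing order, with $R\asymp T/J$. For the window $W_r$, let $V$ and $P$ be the parts of $\mathbf a$ above it and in it. Let $U,X,F$ denote the parts of the construction below it, and put $n:=\sigma(P+U+X-F)$. Choose $j$ uniformly among the middle cells with $\#P_j=3$, using fresh randomness for each window. Define
\[
O_r:=(V,j,P_{-j},U,X,n),\qquad O_r^-:=(V,U,X,n).
\]
The event that no such $j$ exists has negligible probability. On it we give $j$ a dummy value, and put $P_{-j}:=P$ and $q_j:=0$.

\medskip\noindent\textbf{1. Decoupling.}
Outside this event, $q_j=\E[Y\mid O_r,F]$. Consider the \emph{decoupled law} for $W_r$, in which $n$ is replaced by $\sigma(P)$. This replacement amounts to translating one point of cell $j$ by $\sigma(U+X-F)$, whose mean is $O(Me^{-3J})$. So it changes the law of $(O_r,F)$ negligibly in total variation.

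If $O$ is a function of $O_r$ and $\mathcal A$ is an event determined by $O$, then up to a negligible error
\begin{equation}\label{eq:var}
\E\bigl[\E[Y\mid O]^2\one_{\mathcal A}\bigr]=\sup_{0\le\theta\le1}\E\bigl[(2\theta(O)q_j-\theta(O)^2)\one_{\mathcal A}\bigr].
\end{equation}
Hence all such quantities may be computed under the decoupled law, with $q_j$ in place of $Y$, at a negligible cost.

Under that law $(U,X,F)$ is independent of $(V,j,P,n)$, and $\E[q_j\mid O_r]=G_j$. Define $\oG:=\E[G_j\mid V,U,X,n]$, also under the decoupled law.

\medskip\noindent\textbf{2. Pigeonholing.}
For $r<s$, obtain $O_{s,r}$ from $O_s$ by deleting the parts of $U$ and $X$ in $W_r$. Apply Lemma~\ref{lem:noise} under the decoupled law for $W_s$, conditionally on $(V,j,P_{-j},n)$. This gives
\[
\sum_{r<s}\bigl(\Phi(O_s)-\Phi(O_{s,r})\bigr)\ll\frac K\tau\,\Phi(O_s).
\]

Among the numbers $\Phi(O_r)$, there are $\gg R\gamma/K$ that agree up to a factor $1+\gamma$. Let $s$ be the largest of their indices. Another of them, say $r$, satisfies
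\[
\Phi(O_s)-\Phi(O_{s,r})\ll\frac{K^2}{\tau\gamma R}\,\Phi(O_s).
\]
Here $K^2/(\tau\gamma R)\asymp K^2JT^{-3/10}=o(\gamma)$. We choose the window $W_r$ and put $\Phi:=\Phi(O_r)$.

The variable $O_r^-$ determines $\sigma(\mathbf a)$, the part of $\mathbf a$ above $W_r$, and the parts of $U,X$ below $W_r$. The remaining information in $O_{s,r}$ can be sampled from the part of $\mathbf a$ above $W_r$ with independent randomness. So $O_{s,r}$ and $Y$ are conditionally independent given $O_r^-$. It follows that
\begin{equation}\label{eq:chain}
(1-3\gamma)\Phi\le\Phi(O_{s,r})\le\Phi(O_r^-)\le\Phi.
\end{equation}
Moreover, $G^*:=\E[Y\mid O_{s,r}]$ and $G^-:=\E[Y\mid O_r^-]$ satisfy $\|G^--G^*\|_2^2\le3\gamma\Phi$.

\medskip\noindent\textbf{3. The range of $n$.}
From here on $P,n,M$ refer to $W_r$. Let $\mathcal M$ be the event $n\in[M,3M/2]$, and let $\mathcal M'$ be the event $\sigma(P)\in[M,3M/2]$. We have $\PP(\mathcal M')\gg1$. Indeed, with probability $\gg1$ the top cell has two points with sum in $[M,1.4M]$ and the other points of $P$ have sum at most $M/10$.

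Since $P$ has rate $1$,
\begin{equation}\label{eq:atom}
k\,\PP(\sigma(P)=k)=\sum_i\PP(\sigma(P)=k-i)\le1,
\end{equation}
where $i$ runs over the integers in the window. Together with $\E\sigma(U+X)\ll Me^{-3J}$, this shows that $\mathcal M$ and $\mathcal M'$ differ by an event of negligible probability.

Under the decoupled law for $W_s$, the event $\mathcal M'$ is independent of $O_{s,r}$. As $G^*$ is a function of $O_{s,r}$ with values in $[0,1]$, we get $\E[(G^*)^2\one_{\mathcal M}]\gg\Phi$. By Step 2 the same holds for $G^-$. Now~\eqref{eq:var} and~\eqref{eq:chain} show that, under the decoupled law for $W_r$,
\begin{equation}\label{eq:two}
\E[\oG^2\one_{\mathcal M}]\gg\Phi,\qquad\E(G_j-\oG)^2\ll\gamma\Phi.
\end{equation}

\medskip\noindent\textbf{4. Selection.}
We keep the decoupled law. Conditioning on $p\in F$ has the effect of removing $p$ from $X$. Thus $\chi_j^2=\tau^2\sum_{p\in X}G_j(X-p)^2$, where the other arguments are suppressed. For a Poisson configuration, $\E\sum_{p\in X}u(X-p)=\E[\#X]\,\E u(X)$ for every bounded $u$. Hence
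\[
\E\chi_j^2\ll\tau^2T\Phi\le\gamma\Phi.
\]
Since $j$ was uniform among at most $J$ cells, the sum
\[
\Delta:=\sum_{i\text{ middle},\ \#P_i=3}\bigl((G_i-\oG)^2+\chi_i^2\bigr)
\]
satisfies $\E\Delta\ll J\gamma\Phi$.

Call $(V,U,X,n)$ \emph{good} if $\mathcal M$ holds and
\[
\E[\Delta\mid V,U,X,n]\le\gamma^{1/2}\oG^2,\qquad\oG\ge\delta^2,\qquad\sigma(U+X)\le Me^{-5J/2}.
\]
The failures of these three inequalities contribute at most $O(J\gamma^{1/2}\Phi)$, $\delta^4$ and $O(e^{-J/2})$ to $\E\oG^2$. Each is $o(\Phi)$. By~\eqref{eq:two} and $\oG\le1$, the good tuples have probability $\gg\Phi\ge\delta^2$.

As $U$ is independent of $(V,X,n)$, we can fix $V,X,n$ so that the family $\mathcal U$ of those $U$ giving a good tuple has probability at least $\delta^3$. Finally, the law of $P$ under $\nu$ has bounded density with respect to the law of rate $1$. Therefore~\eqref{eq:stable} follows from goodness and~\eqref{eq:atom}.
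\end{proof}

\section{Proof of Theorem~\ref{thm:model}}\label{sec:proof}

Fix the objects given by Proposition~\ref{prop:window}, and put $\oG:=0$ outside $\mathcal U$. Now $G_j$ and $\chi_j$ are functions of $(P_{-j},U)$.

\subsection{The count of balanced triples}
Let $w_j(P_{-j},U)$ be the indicator of the two conditions $G_j\le2\oG(U)$ and $\chi_j\le\gamma^{1/8}\oG(U)$. Put
\[
w(P+U):=\one_{U\in\mathcal U}\prod_{j\text{ middle},\ \#P_j=3}w_j(P_{-j},U).
\]
For a set $F$ of points of $X$, define
\[
f_F(a):=w(a)\,\one_{\mathcal B}(V+a+X-F),\qquad n_F:=n-\sigma(X-F).
\]

For $0\le s\le1$, let $\mathcal N_s:=\prod_j(1-s+sR_j)$, the product being over the middle cells. Thus $\mathcal N_s=\E R_I$, where $I$ contains each middle cell independently with probability $s$. With $F_1,F_2,F_3$ independent copies of $F$, put
\[
\lambda(s_1,s_2,s_3):=\E\Bigl[\one_{F_1,F_2,F_3\text{ disjoint}}\,\Lambda_{(n_{F_1},n_{F_2},n_{F_3})}\bigl(\mathcal N_{s_1}f_{F_1},\mathcal N_{s_2}f_{F_2},\mathcal N_{s_3}f_{F_3}\bigr)\Bigr].
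\]

It suffices to show that $\lambda(0,0,0)>0$. In that case $\mathcal B$ contains three configurations
\[
V+a+X-F_1,\qquad V+b+X-F_2,\qquad V+c+X-F_3
\]
with the same sum, where $(a,b,c)$ is a triangle and the $F_i$ are pairwise disjoint. They form a balanced triple, with $m,x,y,z$ replaced by
\[
V+m+X-F_1-F_2-F_3,\qquad x+F_1,\qquad y+F_2,\qquad z+F_3.
\]
The last three are nonempty, since each has a top point.

\subsection{The count with noise}
Let $q_j'(P_{-j},U,F)$ be the value of $R_jf_F(P+U)$ when $P_j$ has three points and $\sigma(P+U)=n_F$. Put $q_j':=0$ if there is no such $P_j$. Then $0\le q_j'\le w_jq_j$. Writing $G_j':=\E_Fq_j'$, we obtain
\begin{equation}\label{eq:trunc}
0\le G_j'\le2\oG,\qquad\Bigl(\sum_{p\in X}\bigl(\E_F[q_j'\one_{p\in F}]\bigr)^2\Bigr)^{1/2}\le\gamma^{1/8}\oG.
\end{equation}

\begin{claim}\label{claim:close}
For every $U\in\mathcal U$ and every middle cell $j$, we have $\langle|G_j'-\oG|\rangle_{j,n}\ll\gamma^{1/4}\oG$.
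\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:close}]
By~\eqref{eq:stable} and Cauchy--Schwarz, this holds with $G_j$ in place of $G_j'$. It remains to bound $\langle G_j-G_j'\rangle_{j,n}$, whose integrand is nonnegative.

Write $\ell=U+X-F$. By~\eqref{eq:small} and Lemma~\ref{lem:shift}(1), for each $F$ we may pass between the conditions $\sigma(P)=n$ and $\sigma(P+\ell)=n$ at a negligible cost. Under the latter condition, $q_j-q_j'$ is the conditional expectation of $(1-w)\one_{\mathcal B}(V+P+\ell)$ given $P_{-j}$ and $\#P_j=3$. Also $1-w\le\sum_i(1-w_i)\one_{\#P_i=3}$. So, up to negligible errors,
\begin{align*}
\langle G_j-G_j'\rangle_{j,n}&\le M\,\E_F\E_P\bigl[(1-w)\one_{\mathcal B}(V+P+\ell)\one_{\sigma(P+\ell)=n}\bigr]\\
&\le\sum_{i\text{ middle}}\langle(1-w_i)G_i\rangle_{i,n}.
\end{align*}
Considering separately the cases $G_i>2\oG$ and $G_i\le2\oG$, we find
\[
(1-w_i)G_i\le\frac2{\oG}\bigl((G_i-\oG)^2+\gamma^{-1/4}\chi_i^2\bigr).
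\]
The claim follows from~\eqref{eq:stable}. The negligible errors are absorbed because $\oG\ge\delta^2$.
\end{proof}

For a random triangle, put
\[
\Theta:=\E\bigl[\oG(U^a)\oG(U^b)\oG(U^c)\bigr],\qquad
\mu:=M^3\,\PP\bigl(\sigma(P^a)=\sigma(P^b)=\sigma(P^c)=n\bigr).
\]
Lemma~\ref{lem:cap} gives $\Theta\gg\delta^{6+3C}$. In particular, every negligible quantity is $O(\gamma\Theta)$.

We also have $\mu\asymp1$. The upper bound follows from~\eqref{eq:pivot}. For the lower bound, consider only points in the window. With probability $\gg1$, the only point of depth between $1$ and $6$ is one point of $m$ of depth $6$, the deeper points have sum at most $M/200$, and $\sigma(m)\equiv n\pmod2$. The three equations then prescribe integer values in $[0.48M,0.75M]$ for the three top points. Each value is taken with probability $\gg1/M$.

\begin{claim}\label{claim:count}
If $s_1,s_2,s_3\in[D^{-2},1]$, then $\lambda(s_1,s_2,s_3)=(\mu+O(J\gamma^\kappa))\,\Theta$.
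\end{claim}

\begin{proof}[Proof of Claim~\ref{claim:count}]
Write $\mathcal N_{s_i}=\E R_{I_i}$ with $I_1,I_2,I_3$ independent. Let $\mathcal E_j$ be the event that $j$ is the largest middle cell that is mixed and belongs to $I_1\cap I_2\cap I_3$. The probability that no $\mathcal E_j$ occurs is at most $(1-\kappa D^{-6})^J$, which is negligible. By~\eqref{eq:pivot}, this case contributes negligibly to both $\lambda$ and $\mu$.

Condition on $I_1,I_2,I_3$ and on the part of the triangle below the window. We may assume that $U^a,U^b,U^c\in\mathcal U$, since the contribution is otherwise zero. Put
\[
\Pi:=\oG(U^a)\oG(U^b)\oG(U^c).
\]
On $\mathcal E_j$, and when $\sigma(a)=n_{F_1}$, we have
\[
R_{I_1}f_{F_1}(a)=\bigl(R_{I_1\setminus\{j\}}q_j'\bigr)(P^a_{-j},U^a,F_1),
\]
because resampling preserves the sum of each cell. The same holds for $b$ and $c$. The right sides do not depend on the values of the points in cell $j$. By Lemma~\ref{lem:shift}(2) and~\eqref{eq:small}, we may therefore replace the three equations by
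\begin{equation}\label{eq:level}
\sigma(P^a)=\sigma(P^b)=\sigma(P^c)=n
\end{equation}
at a negligible cost. These equations no longer involve the $F_i$.

We now average over the $F_i$. The indicator that $F_1$ meets $F_2$ is at most $\sum_{p\in X}\one_{p\in F_1}\one_{p\in F_2}$. The bounds~\eqref{eq:trunc} are preserved by the averaging operators $R_{I_i\setminus\{j\}}$. So Cauchy--Schwarz shows that this event contributes at most $2\gamma^{1/4}\Pi$, and likewise for the other two pairs. Without the disjointness condition the average factorizes. By~\eqref{eq:trunc}, the average with that condition is therefore
\[
\Pi\bigl(1+O(\gamma^{1/4}+\psi_a+\psi_b+\psi_c)\bigr),
\]
where
\[
\psi_a:=\frac{\bigl|(R_{I_1\setminus\{j\}}G_j')(P^a_{-j},U^a)-\oG(U^a)\bigr|}{\oG(U^a)}\in[0,1]
\]
and $\psi_b,\psi_c$ are defined in the same way.

Resampling preserves the measure defining $\langle\cdot\rangle_{j,n}$, so Claim~\ref{claim:close} gives $\langle\psi_a\rangle_{j,n}\ll\gamma^{1/4}$. By Corollary~\ref{cor:ac}, $M^3$ times the expectation of $\psi_a$ on the intersection of $\mathcal E_j$ and~\eqref{eq:level} is $O(\gamma^\kappa)$. The same holds for $\psi_b$ and $\psi_c$ by symmetry.

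Now sum over $j$ and average over the sets $I_i$. The result is $(\mu+O(J\gamma^\kappa))\Pi$, up to a negligible error. Averaging over the part below the window, which is independent of the window, proves the claim.
\end{proof}

\subsection{Removing the noise}
With the coefficients of Lemma~\ref{lem:extrap}, put
\[
\mathcal Q:=\sum_{i=1}^D\alpha_i\,\mathcal N_{i^2/D^2}.
\]
The operator $\mathcal N_s$ multiplies $f^{=S}$ by $(1-s)^{|S|}$. Hence $(f-\mathcal Qf)^{=S}=0$ whenever $|S|<D$. Also $\|\mathcal Qf\|_\infty\le2D\|f\|_\infty$.

Proposition~\ref{prop:high} applies to each of the three arguments of $\Lambda_{\mathbf n}$ by symmetry. It allows us to replace $f_{F_1},f_{F_2},f_{F_3}$, one at a time, by their images under $\mathcal Q$ at a negligible cost. Since $\sum_i\alpha_i=1$, Claim~\ref{claim:count} gives
\begin{align*}
\lambda(0,0,0)&=\sum_{i,j,k=1}^D\alpha_i\alpha_j\alpha_k\,\lambda\Bigl(\frac{i^2}{D^2},\frac{j^2}{D^2},\frac{k^2}{D^2}\Bigr)+O(\gamma\Theta)\\
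&=\bigl(\mu+O(D^3J\gamma^\kappa)\bigr)\Theta.
\end{align*}
Here $D^3J\gamma^\kappa\ll T^{20c_0-\kappa/10}$, and $\kappa$ does not depend on $c_0$. For sufficiently small $c_0$ this tends to zero. As $\mu\gg1$ and $\Theta>0$, we conclude that $\lambda(0,0,0)>0$. This proves Theorem~\ref{thm:model}, and with it Theorem~\ref{thm:upper}.\qed

\begin{thebibliography}{99}

\bibitem{AG67} H.~L. Abbott and B.~Gardner, \emph{An extremal problem in number theory}, Canad. Math. Bull. \textbf{10} (1967), 173--177.

\bibitem{BKM23} A.~Bhangale, S.~Khot and D.~Minzer, \emph{On approximability of satisfiable $k$-CSPs: IV}, arXiv:2307.16248.

\bibitem{EP536} T.~F. Bloom, \emph{Erd\H{o}s Problem \#536}, \url{https://www.erdosproblems.com/536}.

\bibitem{CLP17} E.~Croot, V.~F. Lev and P.~P. Pach, \emph{Progression-free sets in $\mathbb Z_4^n$ are exponentially small}, Ann. of Math. \textbf{185} (2017), 331--337.

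\bibitem{EG17} J.~S. Ellenberg and D.~Gijswijt, \emph{On large subsets of $\mathbb F_q^n$ with no three-term arithmetic progression}, Ann. of Math. \textbf{185} (2017), 339--343.

\bibitem{Er64} P.~Erd\H{o}s, \emph{On a problem in elementary number theory and a combinatorial problem}, Math. Comp. \textbf{18} (1964), 644--646.

\bibitem{Er70} P.~Erd\H{o}s, \emph{Some extremal problems in combinatorial number theory}, in: Mathematical Essays Dedicated to A.~J. Macintyre, Ohio Univ. Press, 1970, 123--133.

\bibitem{FGK23} K.~Ford, B.~Green and D.~Koukoulopoulos, \emph{Equal sums in random sets and the concentration of divisors}, Invent. Math. \textbf{232} (2023), 1027--1160.

\bibitem{FL17} J.~Fox and L.~M. Lov\'asz, \emph{A tight bound for Green's arithmetic triangle removal lemma in vector spaces}, Adv. Math. \textbf{321} (2017), 287--297.

\bibitem{HR74} H.~Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.

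\bibitem{LYZ26} Y.~Luo, R.~Yang and K.~Zhu, \emph{The exponent of harmonic LCM avoidance}, arXiv:2609.07268.

\bibitem{MT84} H.~Maier and G.~Tenenbaum, \emph{On the set of divisors of an integer}, Invent. Math. \textbf{76} (1984), 121--128.

\bibitem{Mo10} E.~Mossel, \emph{Gaussian bounds for noise correlation of functions}, Geom. Funct. Anal. \textbf{19} (2010), 1713--1756.

\bibitem{Sp08} R.~\v{S}palek, \emph{A dual polynomial for OR}, arXiv:0803.4516.

\bibitem{St92} A.~Stef, \emph{L'ensemble exceptionnel dans la conjecture d'Erd\H{o}s concernant la proximit\'e des diviseurs}, Th\`ese, Universit\'e Nancy~1, 1992.

\bibitem{TZ25} Q.~Tang and S.~Zhang, \emph{Harmonic LCM patterns and sunflower-free capacity}, arXiv:2512.20055.

\bibitem{Te13} G.~Tenenbaum, \emph{Some of Erd\H{o}s' unconventional problems in number theory, thirty-four years later}, in: Erd\H{o}s Centennial, Bolyai Soc. Math. Stud. \textbf{25} (2013), 651--681.

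\end{thebibliography}

\end{document}
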